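\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}

\title[Julia sets of dimension one]{A short proof of the Burkart--Lazebnik theorem\\ on Julia sets of dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burkart and Lazebnik used quasiconformal surgery to construct a transcendental entire function whose Julia set has Hausdorff dimension $1$ and whose Fatou components are all wandering domains of infinite inner connectivity with uncountably many singleton complementary components. We give an elementary, self-contained proof that one explicit infinite product has all these properties.
\end{abstract}

\maketitle

\section{Introduction}

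Let $f$ be a transcendental entire function with Fatou set $F$ and Julia set $J$. A Fatou component $U$ is \emph{wandering} if the sets $f^n(U)$, $n\ge0$, lie in distinct Fatou components. Let $U$ be a multiply connected wandering domain and $z_0\in U$. Following Bergweiler, Rippon and Stallard \cite{BRS}, the \emph{inner connectivity} of $f^n(U)$ is defined, for large $n$, as the number of complementary components of
\[
f^n(U)\cap\{z:|z|<|f^n(z_0)|\}.
\]
We say that $U$ has \emph{infinite} (eventual) \emph{inner connectivity} if this number is infinite for all large $n$.

\begin{theorem}
Put $a_1=1$, $q_1=10^{10}$, $a_{k+1}=q_ka_k$ and $q_{k+1}=q_k^{k+1}/1000$. The transcendental entire function
\[
f(z)=10^{13}\,z\prod_{k=1}^\infty\Bigl(1-\frac z{a_k}\Bigr)
\]
has the following properties.
\begin{enumerate}
\item Its Julia set has Hausdorff dimension $1$.
\item Every Fatou component is a multiply connected wandering domain of infinite inner connectivity.
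\item Every Fatou component has uncountably many singleton complementary components.
\end{enumerate}
\end{theorem}

\subsection*{Previous results}
Baker's work \cite{Ba75} shows that $\dim_HJ\ge1$ for every transcendental entire function. Bishop \cite{Bi} gave the first example with $\dim_HJ=1$, and Zhang \cite{Zh} adapted it to every positive order of growth. In these examples the Fatou components are bounded by countably many smooth curves. Rippon and Stallard \cite{RS} proved that infinite inner connectivity forces uncountably many complementary components, and asked whether a complementary component can be a single point. Burkart and Lazebnik \cite[Theorem 1.1]{BL} answered this by proving that a function with properties (1)--(3) exists. Theirs is the only earlier proof of that statement known to me.

They construct the function by quasiconformal interpolation and estimate the correction map by a quantitative Teichm\"uller--Wittich--Belinskii theorem. They then split $J$ into four sets and treat each separately. As in \cite{Bi}, the dimension of the largest set is found by showing that it consists of $C^1$ curves. Their proof of (3) also uses structure theorems from \cite{BRS} and \cite{RS}.

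\subsection*{What is new}
The existence statement is due to Burkart and Lazebnik. The explicit example and the proof are new, and there are three simplifications.
\begin{itemize}
\item One formula describes $f$ at every scale, including near $0$. All the estimates needed are in Lemma~\ref{est}.
\item The bound $\dim_HJ\le1$ follows for the whole Julia set from one linear inequality between Hausdorff contents, \eqref{content} below. It needs no distortion theorem and no regularity of curves.
\item Properties (2) and (3) follow by pulling back circles and applying the maximum principle.
\end{itemize}
From dynamics we use only that $J$ is closed, is completely invariant, and contains every repelling fixed point. The $C^1$ regularity established in \cite{Bi,BL} is not part of the theorem, and we do not prove it.

\subsection*{Sources of ideas}
Sparse products that map a sequence of annuli into one another go back to Baker \cite{Ba76}. Bergweiler and Zheng \cite{BZ} analysed such products, with one zero per scale, using estimates like \eqref{model} and \eqref{deriv} below. They obtained examples of infinite inner connectivity. Boundary curves for such products were studied by Baumgartner \cite{Bau}. Our recursion is that of \cite[Theorem 1.2]{BZ} with their subexponential factor replaced by one of size $1000^{-k}$, which lets crude estimates suffice. The division into annuli $A_k,B_k$ and the use of ``petals'' around the zeros follow \cite{Bi}. The idea that singletons come from orbits visiting petals infinitely often is from \cite{BL}.

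\section{The estimates}

By induction $q_k\ge10^{10}$ for all $k$, so the product converges. Put $L=1000$, $\eps=10^{-7}$ and
\begin{gather*}
A_1=\{|z|<10\},\qquad A_k=\{\eps a_k<|z|<10a_k\}\quad(k\ge2),\\
B_k=\{10a_k\le|z|\le\eps a_{k+1}\}\quad(k\ge1).
\end{gather*}
These sets partition $\C$. Write $A=\bigcup A_k$ and $B=\bigcup B_k$. We also use the closed discs
\[
D_k=\{|z|\le\eps a_{k+1}\}=\bigcup_{j\le k}(A_j\cup B_j),\qquad
P_k=\{|z-a_k|\le a_k/2\}\subset A_k .
\]

\begin{lemma}\label{est}
For every $k\ge1$ the following hold.
\begin{enumerate}
\item[(a)] $f(B_k)\subset\inter B_{k+1}$ and $f(D_k)\subset D_{k+1}$.
\item[(b)] $f(\partial P_k)\subset B_{k+1}$.
\item[(c)] If $|w|<10a_{k+1}$, then $w$ has exactly $k+1$ preimages in $\{|z|<10a_k\}$, counted with multiplicity, and exactly one of them lies in $P_k$.
\item[(d)] If $z\in A_k$ and $f(z)\in A$, then $|f'(z)|\ge\Lambda_k$, where $\Lambda_k:=10^{-8}(k+1)q_k\ge200$.
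\end{enumerate}
\end{lemma}

\begin{proof}
Let $m_k(z)=10^{13}z^k/(a_1\cdots a_{k-1})$. Then
\begin{equation}\label{mono}
m_k(z)=a_{k+1}(Lz/a_k)^k,\qquad m_{k+1}(z)=L^ka_{k+1}(z/a_k)^{k+1}.
\end{equation}
Indeed, the first identity holds for $k=1$. Multiplying it by $z/a_k$ gives the second. The second gives the first for $k+1$, because $q_k^{k+1}=Lq_{k+1}$.

Suppose that $10a_{k-1}\le|z|\le10a_k$, where $a_0=0$. This range contains $A_k$. With $u=z/a_k$,
\begin{equation}\label{model}
f(z)=(-1)^{k-1}m_k(z)(1-u)h(z),\qquad h(z)=\prod_{j\ne k}(1-\xi_j),
\end{equation}
where $\xi_j=a_j/z$ for $j<k$ and $\xi_j=z/a_j$ for $j>k$. Summing two geometric series gives $\sum|\xi_j|\le1/9$. Hence $8/9\le|h|\le9/8$, and $\eta:=zh'/h=\sum\pm\xi_j/(1-\xi_j)$ satisfies $|\eta|\le1/8$. Differentiating \eqref{model} gives
\begin{equation}\label{deriv}
|f'(z)|=|m_k(z)/z|\cdot|h(z)|\cdot|(k+\eta)(1-u)-u|.
\end{equation}
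If $|u|\le1/4$, the last factor is at least $\frac34(k-\frac18)-\frac14\ge\frac38k$. So, in the stated range of $z$,
\begin{align}
\tfrac12|m_k(z)|\le|f(z)|\le2|m_k(z)|,\quad |f'(z)|\ge\tfrac k3\,|m_k(z)/z|
 &\qquad\text{if }|u|\le\tfrac14,\label{small}\\
|f(z)|\ge\tfrac12\,250^k\,|1-u|\,a_{k+1}
 &\qquad\text{if }|u|\ge\tfrac14.\label{large}
\end{align}

(a) By \eqref{small} with $k+1$ in place of $k$, and \eqref{mono},
\begin{equation}\label{lower}
|f(z)|\ge\tfrac12L^k10^{k+1}a_{k+1}>10a_{k+1}\qquad\text{for }10a_k\le|z|\le a_{k+1}/4 .
\end{equation}
For $z\in B_k$ the same formulas give
$|f(z)|\le2(L\eps)^{k+1}a_{k+2}\le2\cdot10^{-8}a_{k+2}<\eps a_{k+2}$.
This proves the first inclusion. The second follows by the maximum principle.

(b) On $\partial P_k$ we have $|f|>10a_{k+1}$ by \eqref{large}, and $f(\partial P_k)\subset D_{k+1}$ by (a).

(c) We have $|f|>|w|$ on $\{|z|=10a_k\}$ and on $\partial P_k$. The first circle surrounds exactly the simple zeros $0,a_1,\dots,a_k$, and the second surrounds only $a_k$. Apply Rouch\'e's theorem.

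(d) Since $f(z)\in A\cap D_{k+1}$, we have $|f(z)|<10a_{k+1}$.

Suppose $|u|\ge1/4$. Then $|1-u|<20\cdot250^{-k}$ by \eqref{large}, so the last factor in \eqref{deriv} is at least $1-(k+2)|1-u|\ge1/2$. Also $|m_k(z)/z|=Lq_k|Lu|^{k-1}\ge4\cdot250^kq_k$. Thus $|f'(z)|\ge250^kq_k\ge\Lambda_k$.

Suppose $|u|<1/4$. We claim that $|m_k(z)/z|\ge\eps q_k$. For $k=1$ the left side equals $Lq_1$. For $k\ge2$, \eqref{lower} with $k-1$ in place of $k$ gives $|f(z)|>10a_k$, and so $f(z)\in A_{k+1}$. Then $|m_k(z)|\ge|f(z)|/2>\eps a_{k+1}/2$ while $|z|<a_k/4$, which proves the claim. Now \eqref{small} gives $|f'(z)|\ge\eps kq_k/3\ge\Lambda_k$.
\end{proof}

\section{Inverse branches and the Julia set}

The \emph{cells} of $A_j$ are the disc $P_j$ and the two halves $A_j^\pm=\{z\in A_j:\pm\operatorname{Im}z\ge0\}$. Each cell contains $a_j$, has diameter at most $20a_j$, and lies in a simply connected subdomain of $A_j$. Any two points $w,w'$ of a cell are joined within it by a path of length at most $3|w-w'|$. This is clear for a convex cell. In a half-annulus, use a radial segment and an arc of the smaller circle; their lengths are at most $|w-w'|$ and $\frac\pi2|w-w'|$.

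\begin{lemma}\label{branch}
Suppose that $f^i(z)\in A_{k_i}$ for $0\le i\le n$, and let $Q$ be a cell containing $f^n(z)$. Then there is a univalent branch $g$ of $f^{-n}$ on a neighbourhood of $Q$ with $g(f^n(z))=z$ and $g(Q)\subset A_{k_0}$. On $Q$ it is Lipschitz with constant $3/(\Lambda_{k_0}\cdots\Lambda_{k_{n-1}})$. In particular,
\[
\diam g(Q)\le\rho_n:=\frac{60\,a_{k_n}}{\Lambda_{k_0}\cdots\Lambda_{k_{n-1}}}.
\]
If the whole orbit of $z$ lies in $A$, then $\liminf\rho_n=0$. If moreover $k_n\to\infty$, then $\rho_n\to0$.
\end{lemma}

\begin{proof}
Since $f(\partial A_k)\subset f(B)\subset B$, each map $f:A_k\cap f^{-1}(A_j)\to A_j$ is proper. By Lemma~\ref{est}(d) it has no critical points, so it is a covering whenever its domain is non-empty. Take a simply connected domain $Q'$ with $Q\subset Q'\subset A_{k_n}$, and lift it through these coverings backwards along the orbit of $z$. This gives $g$, with $f^i(g(Q'))\subset A_{k_i}$ for $0\le i\le n$. By Lemma~\ref{est}(d), $|g'|\le1/(\Lambda_{k_0}\cdots\Lambda_{k_{n-1}})$. Integrating along the paths above gives the Lipschitz bound.

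By Lemma~\ref{est}(a), $k_{n+1}\le k_n+1$. Therefore
\[
\rho_{n+1}/\rho_n\le q_{k_n}/\Lambda_{k_n}=10^8/(k_n+1),
\]
and $\rho_n\to0$ if $k_n\to\infty$. Otherwise $k_n$ is constant along a subsequence, and along it $\rho_n\le60a_{k_n}200^{-n}\to0$.
\end{proof}

\begin{lemma}\label{julia}
A point lies in $F$ if and only if its orbit meets $B$. The Fatou components $U_k\supset B_k$, $k\ge1$, are pairwise distinct.
\end{lemma}

\begin{proof}
An orbit that meets $B$ also meets $\inter B$, where $f^n\to\infty$ uniformly. So it lies in $F$.

Now suppose that the orbit of $z$ stays in $A$. The origin is a repelling fixed point, so $J$ contains $0$ and every $a_j$. Apply Lemma~\ref{branch} with any cell containing $f^n(z)$. The point $g(a_{k_n})$ lies in $J$ and is within distance $\rho_n$ of $z$. As $J$ is closed and $\liminf\rho_n=0$, we get $z\in J$.

Finally, let $\gamma\subset F$ be a path from $B_j$ to $B_k$. The open sets $f^{-n}(\inter B)$ increase with $n$ and cover $F$, so $f^n(\gamma)\subset B$ for some $n$. This connected set meets both $B_{j+n}$ and $B_{k+n}$. Hence $j=k$.
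\end{proof}

\section{The dimension: proof of (1)}

Since $U_1\ne U_2$, every ray from $0$ meets $J\cap A_2$. So the Lipschitz map $z\mapsto z/|z|$ sends $J\cap A_2$ onto the unit circle, and $\dim_HJ\ge1$.

For the upper bound, fix $t>1$ and consider the Hausdorff content
\[
\mathcal H^t_\infty(E)=\inf\Bigl\{\sum_i(\diam E_i)^t:E\subset\bigcup_iE_i\Bigr\}.
\]
It is countably subadditive, a $C$-Lipschitz map multiplies it by at most $C^t$, and a set of content zero has dimension at most $t$. Put $x_k=\mathcal H^t_\infty(J\cap A_k)$, so that $x_k\le(20a_k)^t$. It suffices to show that every $x_k$ is zero.

By Lemmas~\ref{est}(a) and~\ref{julia}, $f$ maps each point of $J\cap A_k$ into some $J\cap A_j^\pm$ with $j\le k+1$. By Lemma~\ref{branch}, the point then lies in $g(J\cap A_j^\pm)$ for a $(3/\Lambda_k)$-Lipschitz branch $g:A_j^\pm\to A_k$ of $f^{-1}$. By Lemma~\ref{est}(c), each of these cells carries at most $k+1$ such branches. Hence
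\begin{equation}\label{content}
x_k\le p_k\,(x_1+\dots+x_{k+1}),\qquad\text{where }p_k=2(k+1)(3/\Lambda_k)^t .
\end{equation}
Note that $p_k\le6(k+1)/\Lambda_k=6\cdot10^8/q_k<1/8$.

Define positive weights by $c_1=1$ and $c_{k+1}=2p_kc_k$, so that $c_{k+1}\le c_k/4$. Because $t>1$,
\[
\frac{c_{k+1}a_{k+1}^t}{c_ka_k^t}=2p_kq_k^t=4\,(3\cdot10^8)^t\,(k+1)^{1-t}\longrightarrow0 .
\]
So $\sum c_ka_k^t$ converges, and $S=\sum c_kx_k$ is finite. By \eqref{content},
\[
S\le\frac12\sum_{k\ge1}c_{k+1}\sum_{j\le k+1}x_j
\le\frac12\sum_{j\ge1}x_j\sum_{i\ge j}c_i
\le\frac12\cdot\frac43\sum_{j\ge1}c_jx_j=\frac23\,S .
\]
Thus $S=0$, and every $x_k$ vanishes. As $t>1$ was arbitrary, $\dim_HJ=1$. \qed

\section{The Fatou components: proof of (2) and (3)}

For a Fatou component $U$, let $\Sigma(U)$ be the set of points of $J$ that are surrounded by Jordan curves in $U$ of arbitrarily small diameter. If $z\in\Sigma(U)$, then $z\in\partial U$, and $\{z\}$ is a complementary component of $U$, because a connected set that misses $U$ cannot cross these curves.

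\begin{lemma}\label{points}
For every $k\ge1$, the set $\Sigma(U_k)\cap A_k$ is uncountable.
\end{lemma}

\begin{proof}
\emph{Step 1: if $z\in D_k$ and $f^n(z)\in B_{k+n}$ for some $n$, then $z\in U_k$.}
Replacing $n$ by $n+1$, we may assume that $z$ lies in the open set $\{|f^n|>10a_{k+n}\}$. By the maximum principle, the component $V$ of this set containing $z$ is unbounded. So some path in $V\cap D_k$ joins $z$ to $\partial D_k\subset B_k$. Since $f^n(D_k)\subset D_{k+n}$, the image of this path under $f^n$ lies in $B_{k+n}$. The path therefore lies in $F$, and $z\in U_k$.

\emph{Step 2: orbits with prescribed visits to the discs $P_j$.}
Put
\[
T_j^1=J\cap P_j,\qquad T_j^0=(J\cap A_j)\setminus P_j .
\]
These two sets are disjoint. They are compact, because $\partial A_j$ and $\partial P_j$ lie in $F$. By Lemma~\ref{est}(c), each $w\in J\cap A_{j+1}$ has a preimage in $P_j$ and another in $\{|z|<10a_j\}\setminus P_j$. The latter lies in $A_j$: this is trivial for $j=1$, and for $j\ge2$ it holds because $f(D_{j-1})\subset D_j$ and $w\notin D_j$. So both $f(T_j^0)$ and $f(T_j^1)$ contain $J\cap A_{j+1}$.

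Let $\sigma=(\sigma_n)_{n\ge0}$ be a sequence of zeros and ones. The compact sets
\[
\{z:f^n(z)\in T_{k+n}^{\sigma_n}\text{ for }0\le n\le N\}
\]
decrease with $N$. They are non-empty, as one sees by pulling back $a_{k+N+1}\in J$. Choose $z_\sigma\in J\cap A_k$ in their intersection. Different sequences give different points.

\emph{Step 3: small curves.}
Let $\sigma$ be one of the uncountably many sequences with infinitely many ones. Whenever $\sigma_n=1$, the point $f^n(z_\sigma)$ lies in the interior of $P_{k+n}$. Lemma~\ref{branch} then gives a Jordan curve $\gamma_n=g(\partial P_{k+n})\subset A_k$ that surrounds $z_\sigma$ and has diameter at most $\rho_n$. Here $k_n=k+n$, so $\rho_n\to0$. By Lemma~\ref{est}(b), $f^{n+1}(\gamma_n)\subset B_{k+n+1}$, so $\gamma_n\subset U_k$ by Step~1. Hence $z_\sigma\in\Sigma(U_k)$.
\end{proof}

Now let $U$ be any Fatou component and $z_0\in U$. By Lemma~\ref{julia}, $U$ meets at most one of the annuli $B_j$, so it is bounded. Also, for every large $n$ there is $k=k(n)$ with $f^n(z_0)\in\inter B_k$, and then $f^n(U)\subset U_k$. Since $\overline U$ is compact and $f^n(\partial U)\subset J$, the open set $f^n(U)=f^n(\overline U)\cap U_k$ is also closed in $U_k$. Therefore
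\begin{equation}\label{onto}
f^n(U)=U_k,\qquad f^n(\overline U)=\overline{U_k}.
\end{equation}

\begin{proof}[Proof of (3)]
Fix such $n$ and $k$. By \eqref{onto} and Lemma~\ref{points}, uncountably many $\zeta\in\overline U$ satisfy $f^n(\zeta)\in\Sigma(U_k)$. They lie in $J$, and all but finitely many satisfy $(f^n)'(\zeta)\ne0$. For such a $\zeta$, the local inverse of $f^n$ sends small Jordan curves in $U_k$ around $f^n(\zeta)$ to arbitrarily small Jordan curves $\gamma\subset F$ around $\zeta$.

The domain $U$ has points inside $\gamma$, because $\zeta\in\overline U$. It also has points outside $\gamma$ once $\diam\gamma<\diam U$. So $U$ meets $\gamma$, and hence contains it. Thus $\zeta\in\Sigma(U)$, and $\Sigma(U)$ is uncountable.
\end{proof}

\begin{proof}[Proof of (2)]
The domain $U$ is multiply connected by (3). It is wandering because $f^{n+i}(U)\subset U_{k+i}$ for all $i\ge0$ and the $U_j$ are distinct. Finally, for every large $n$ and $k=k(n)$, the disc $\{|z|<|f^n(z_0)|\}$ contains $A_k$. So by \eqref{onto}, each of the uncountably many points of $\Sigma(U_k)\cap A_k$ is a complementary component of $f^n(U)\cap\{|z|<|f^n(z_0)|\}$. Hence $U$ has infinite inner connectivity.
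\end{proof}

\end{document}
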